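\documentclass[12pt]{article}

\usepackage{amsmath,enumerate}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }
{\hfill \ \rule{0.5em}{0.5em}\medskip}

\newcommand{\ex}{\textup{ex}}
\newcommand{\rex}{\textup{rex}}
\newcommand{\Nm}{\textup{Nm}}

\title{Sharp bounds on regular Tur\'an numbers of bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The regular Tur\'an number $\rex(n,F)$ is the largest size of a regular $F$-free graph of order $n$. We prove that $\rex(n,F)\sim\ex(n,F)$ when $F$ is $C_4$, $K_{2,t}$ or $K_{3,3}$, and that $\rex(n,F)=\Theta(\ex(n,F))$ when $F$ is $C_6$, $C_8$, $C_{10}$ or any $K_{s,t}$ with $s,t\geq 2$. This settles two problems of Tait and Timmons. For every $2$-connected bipartite $F$ the two functions differ by a factor $O(\log n)$, and by a bounded factor if $\ex(n,F)=\Theta(n^\alpha)$ for some $\alpha$.
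\end{abstract}

\section{Introduction}

A graph is {\em $F$-free} if it has no subgraph isomorphic to $F$. The largest number of edges in an $F$-free graph of order $n$ is the {\em Tur\'an number} $\ex(n,F)$, and the same maximum taken over regular graphs is the {\em regular Tur\'an number} $\rex(n,F)$. The second function need not increase with $n$, so a good construction for one order says little about nearby orders.

Regular Tur\'an numbers were introduced by Gerbner, Patk\'os, Tuza, and Vizer \cite{worm}. The non-bipartite case was developed by Caro and Tuza \cite{CT}, by Cambie, de Joannis de Verclos, and Kang \cite{CJK}, and recently by Ning, Wang, and Xue \cite{NWX}. Bipartite graphs containing a cycle were taken up by Tait and Timmons \cite{TT}, who measured the cost of regularity by
\[
Q(F):=\limsup_{n\to\infty}\frac{\ex(n,F)}{\rex(n,F)}.
\]
They proved that $Q(C_4)\leq\sqrt6$, that $Q(K_{2,2t+1})\leq\sqrt{10}$ for even $t$, that $Q(K_{3,3})\leq 14^{2/3}$, and that $Q(K_{s,t})$ is finite for $t>s!$. We know of no later improvement of these bounds. They asked whether $Q(C_4)=1$, and for a proof that $Q(C_6)$ and $Q(C_{10})$ are finite. We solve both problems, starting with the first.

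\begin{theorem}\label{main c4}
We have
\[
\rex(n,C_4)=\frac12n^{3/2}+O(n^{1.2625}).
\]
In particular, $Q(C_4)=1$.
\end{theorem}

The error term comes from gaps between primes, as it does in the usual lower bound on $\ex(n,C_4)$. Regularity is also asymptotically free of cost for $K_{2,t+1}$ and $K_{3,3}$.

\begin{theorem}\label{main k2t k33}
For every fixed $t\geq1$,
\[
\rex(n,K_{2,t+1})=\left(\frac{\sqrt t}{2}+o(1)\right)n^{3/2}
\quad\mbox{and}\quad
\rex(n,K_{3,3})=\frac12n^{5/3}+O(n^{1.51}).
\]
In particular, $Q(K_{2,t+1})=Q(K_{3,3})=1$.
\end{theorem}

The upper bounds in these two theorems are the known ones for $\ex$, namely $\ex(n,K_{2,t+1})\leq\frac{\sqrt t}{2}n^{3/2}+O(n)$ (see \cite{KST,F1}) and $\ex(n,K_{3,3})\leq\frac12n^{5/3}+O(n^{4/3})$ (see \cite{F2}). The lower bounds are the cases $s=2$ and $(s,h)=(3,1)$ of the next result.

\begin{theorem}\label{main kst}
Fix integers $s\geq2$, $h\geq1$ and $t>(s-1)!\,h^{s-1}$. Then
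\[
\rex(n,K_{s,t})\geq\left(\frac12h^{1-1/s}-o(1)\right)n^{2-1/s}.
\]
For $h=1$ we have, more precisely, $\rex(n,K_{s,t})\geq\frac12n^{2-1/s}-O(n^{2-1.475/s})$.
\end{theorem}

The second problem of Tait and Timmons is solved by the following bound.

\begin{theorem}\label{main cycles}
For $\ell\in\{3,5\}$,
\[
\rex(n,C_{2\ell})\geq(1-o(1))\left(\frac n2\right)^{1+1/\ell}.
\]
\end{theorem}

For large $n$ we have $\ex(n,C_6)<0.6272n^{4/3}$ by \cite{FNV} and $\ex(n,C_{10})\leq4n^{6/5}+64n$ by \cite{P}. Hence $Q(C_6)<1.59$ and $Q(C_{10})<9.2$.

Our last two theorems use no algebraic construction. They cover graphs such as $K_{4,4}$ and $C_8$, for which even the order of magnitude of $\ex(n,F)$ is unknown (see \cite{rational}).

\begin{theorem}\label{main diameter}
If $F$ is a $2$-connected bipartite graph of diameter at most $3$, then $Q(F)\leq64$. In particular, this holds for the $3$-dimensional cube and for $K_{s,t}$ with any $s,t\geq2$. Also, $Q(C_8)\leq192$.
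\end{theorem}

\begin{theorem}\label{main general}
Let $F$ be any $2$-connected bipartite graph.
\begin{enumerate}[(a)]
\item For all large $n$, $\rex(n,F)\geq\ex(n,F)/(10^4\log n)$.
\item If $\ex(n,F)=\Theta(n^\alpha)$ for some $\alpha$, then $Q(F)$ is finite.
\item There is a $c>0$ such that $\rex(n,F)\geq c\cdot\ex(n,F)$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

Whether every bipartite $F$ satisfies the hypothesis of (b) is an old question of Erd\H{o}s and Simonovits. The closest earlier result to Theorems \ref{main diameter} and \ref{main general} is due to Chakraborti, Janzer, Methuku, and Montgomery \cite{CJMM}. They showed that a graph with average degree $d$ and maximum degree $O(d)$ has a regular subgraph of degree $\Omega(d)$. Their theorem does not prescribe the order of the subgraph, which is the main difficulty here.

Two questions that our methods do not answer are the following.

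\begin{problem}
Is $Q(F)$ finite for every $2$-connected bipartite graph $F$?
\end{problem}

\begin{problem}
Is $Q(C_6)>1$?
\end{problem}

Section \ref{preliminaries} describes the method and collects the tools. Theorem \ref{main kst}, and with it Theorems \ref{main c4} and \ref{main k2t k33}, is proved in Section \ref{kst section}. Section \ref{cycle section} treats $C_6$ and $C_{10}$, and Section \ref{general section} treats general $F$.

\section{Preliminaries}\label{preliminaries}

The graphs in \cite{TT} are disjoint unions of several algebraic graphs whose orders add up to $n$, and dividing the vertices in this way costs a constant factor. We instead take one graph with slightly more than $n$ vertices and keep a random set of exactly $n$ of them. The degrees are then nearly equal, and a spectral gap lets us make them exactly equal by deleting few edges. For general $F$ we first locate a subgraph with a spectral gap, and we sample its vertices with probability proportional to their degrees. Odd orders are then reached by identifying two vertices on opposite sides of a bipartite graph.

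Logarithms are natural unless a base is shown. For a real matrix $W$, we write $\|W\|$ for its operator norm and $\sigma_2(W)$ for its second largest singular value. Passing to a submatrix does not increase $\sigma_2$. By Weyl's inequalities, adding a matrix $Z$ changes each singular value by at most $\|Z\|$, and the same holds for eigenvalues of symmetric matrices. A {\em line sum} is a row sum or a column sum.

We need two facts from probability. The first is the matrix Bernstein inequality of Tropp \cite[Theorem 1.6]{tropp} at the deviation $6\sqrt{V\log N}$. We use it for scalars as well.

\begin{lemma}[Tropp \cite{tropp}]\label{bernstein}
Let $Z_1,Z_2,\dots$ be finitely many independent mean-zero real random matrices of the same shape, with at most $N$ rows and at most $N$ columns. Suppose that $\|Z_i\|\leq R$ always, that $\sum\mathbb{E}Z_iZ_i^T$ and $\sum\mathbb{E}Z_i^TZ_i$ have norm at most $V$, and that $V\geq4R^2\log N$. Then $\|\sum Z_i\|\leq6\sqrt{V\log N}$ with probability at least $1-2N^{-8}$.
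\end{lemma}

\begin{lemma}[Darroch \cite{darroch}]\label{mode}
If a sum of $N$ independent Bernoulli variables has integer mean $k$, then $k$ is its most likely value. In particular, the sum equals $k$ with probability at least $1/(N+1)$.
\end{lemma}

Let $H$ be a bipartite graph with parts $X$ and $Y$, each of size at least $2$, and positive degrees $d_z$. Define $M(H)$ to be the $X\times Y$ matrix with entry $(d_xd_y)^{-1/2}$ if $xy$ is an edge and $0$ otherwise. Then $\|M(H)\|=1$, and $\sigma_2(M(H))$ is the second largest eigenvalue of the normalized adjacency matrix of $H$. Cheeger's inequality \cite[Theorem 2.2]{chung} therefore has the following consequence.

\begin{lemma}\label{cheeger}
Suppose that $H$ has maximum degree at most $\Delta$, and that at least $\phi\Delta|U|$ edges leave $U$ whenever $U$ contains at most half of the vertices. Then $\sigma_2(M(H))\leq1-\phi^2/2$.
\end{lemma}

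Exact regularity will always come from the next lemma. Finding factors in nearly regular bipartite expanders through a flow criterion is a known technique (see, for example, Ferber and Jain \cite{FJ}). We prove the weighted version that we need.

\begin{lemma}\label{factor lemma}
Let $|X|=|Y|=k\geq2$, and let $W$ be an $X\times Y$ matrix with entries in $[0,1]$. Let $\rho>0$, $\tau\geq1$ and $0<\gamma\leq1$. Suppose that every line sum of $W$ is within $\tau$ of $\rho$, and that $\sigma_2(W)\leq(1-\gamma)\rho$. Let $r$ be an integer with
\[
\rho/2\leq r\leq\rho-8\tau/\gamma,
\]
and let $f:X\cup Y\to\{r-1,r\}$ satisfy $\sum_Xf=\sum_Yf$. Then there is a bipartite graph on $X\cup Y$, using only pairs $xy$ with $W_{xy}>0$, in which each vertex $z$ has degree $f(z)$.
\end{lemma}

\begin{proof}
View $W$ as a weighted bipartite graph. Let $w(z)$ be the weighted degree of $z$, and let $w(\partial U)$ be the total weight of the edges leaving a set $U$. The second largest eigenvalue of the weighted adjacency matrix is $\sigma_2(W)$. The bounds on $r$ give $\tau\leq\gamma\rho/16$, so the second smallest eigenvalue of the Laplacian is at least
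\[
(\rho-\tau)-(1-\gamma)\rho\geq\gamma\rho/2.
\]
Evaluating the Laplacian on the vector $\mathbf{1}_U-\frac{|U|}{2k}\mathbf{1}$ gives
\begin{equation}\label{cut}
w(\partial U)\geq\frac{\gamma\rho}{2}\cdot\frac{|U|(2k-|U|)}{2k}\geq\frac{\gamma\rho}{4}\min\{|U|,2k-|U|\}.
\end{equation}

Put $\beta=r/\rho$ and $b(z)=f(z)-\beta w(z)$. Then $|b(z)|\leq1+\tau\leq2\tau$ and $\sum_Xb=\sum_Yb$. Give each $x\in X$ the supply $b(x)$ and each $y\in Y$ the supply $-b(y)$, and give the edge $xy$ capacity $(1-\beta)W_{xy}$ in both directions. The supplies add up to zero, so the total supply of a set $U$ is at most $2\tau\min\{|U|,2k-|U|\}$. Since $1-\beta\geq8\tau/(\gamma\rho)$, inequality (\ref{cut}) shows that this is at most the capacity of the cut at $U$.

By the max-flow min-cut theorem, there is a matrix $\Phi$ with line sums $b(z)$ and $|\Phi_{xy}|\leq(1-\beta)W_{xy}$. The matrix $\beta W+\Phi$ has line sums $f(z)$. Because $\beta\geq1/2$, its $(x,y)$ entry lies in $[0,W_{xy}]\subseteq[0,1]$. The integrality theorem for flows now gives a $0/1$ matrix with the same line sums whose support is contained in that of $W$.
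\end{proof}

\section{The regular Tur\'an number of $K_{s,t}$}\label{kst section}

Our goal here is Theorem \ref{main kst}. We show that a pseudorandom graph has a regular subgraph of any prescribed large order and nearly the same density, and we apply this to projective norm graphs. To bring in Lemma \ref{factor lemma} we orient the edges, an idea that goes back to Petersen's $2$-factor theorem. Loops are allowed in the host graph, and each contributes $1$ to the degree and to the diagonal of the adjacency matrix.

\begin{theorem}\label{pseudorandom}
There is an absolute constant $C$ with the following property. Let $G$ be a $D$-regular graph on $N\geq2$ vertices, possibly with loops, with adjacency matrix $A$. Suppose that $D\geq C\log N$ and $\sigma_2(A)\leq D/8$. Then for every integer $n$ with $N/2\leq n\leq N$, the graph $G$ has a loopless regular subgraph with exactly $n$ vertices and degree at least
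\[
\frac{Dn}{N}-C\sqrt{D\log N}.
\]
\end{theorem}

\begin{proof}
Let $p=n/N$ and $L=\sqrt{D\log N}$. Taking $C$ large makes $N$ and $D/L$ as large as we wish.

Form a set $S$ by choosing each vertex independently with probability $p$. By Lemma \ref{bernstein} with $R=1$ and $V=D$, with probability at least $1-2N^{-7}$ every vertex has between $pD-6L$ and $pD+6L$ neighbors in $S$. By Lemma \ref{mode}, $|S|=n$ with probability at least $1/(N+1)$. Fix a set $S$ with both properties, and let $B$ be the adjacency matrix of $G[S]$ with its loops removed. The line sums of $B$ are within $7L$ of $pD$, and $\sigma_2(B)\leq D/8+1$.

Orient the edges of this graph independently and uniformly at random. The adjacency matrix of the resulting digraph is $W=(B+Z)/2$, where
\[
Z=\sum_{uv}\pm(E_{uv}-E_{vu}).
\]
Here the sum is over the edges, the signs are independent, and $E_{uv}$ is a matrix unit. The term $Z_{uv}$ of this sum has norm $1$, and $\sum Z_{uv}Z_{uv}^T=\sum Z_{uv}^TZ_{uv}$ is the diagonal matrix of degrees. Apply Lemma \ref{bernstein}, with $R=1$ and $V=D$, to $Z$ and to each of its line sums. This gives an orientation for which $\|Z\|\leq6L$ and all line sums of $Z$ have absolute value at most $6L$.

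Put $\rho=pD/2\geq D/4$. The line sums of $W$ are within $7L$ of $\rho$, and
\[
\sigma_2(W)\leq\frac{D}{16}+\frac12+3L\leq\frac\rho2.
\]
Apply Lemma \ref{factor lemma} with $\tau=7L$, $\gamma=1/2$, and $f$ constantly equal to $r=\lfloor\rho-112L\rfloor\geq\rho/2$. We obtain a set of arcs in which every vertex of $S$ has in-degree $r$ and out-degree $r$. Each edge was oriented in only one direction, so the underlying graph is $2r$-regular. Finally, $2r\geq pD-224L-2$.
\end{proof}

Let $s\geq2$, let $q\equiv1\pmod h$ be a prime, and let $\Lambda$ be the subgroup of $\mathbb{F}_q^*$ of order $h$. Write $\Nm$ for the norm from $\mathbb{F}_{q^{s-1}}$ to $\mathbb{F}_q$, which is the identity when $s=2$. Let $G_{q,s,h}$ have vertex set $\mathbb{F}_{q^{s-1}}\times(\mathbb{F}_q^*/\Lambda)$, with $(a,\alpha)$ adjacent to $(b,\beta)$ when
\[
a+b\neq0\quad\mbox{and}\quad\Nm(a+b)\Lambda=\alpha\beta.
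\]
Counting loops, this graph is $D$-regular on $N$ vertices, where
\[
D=q^{s-1}-1\quad\mbox{and}\quad N=\frac{q^{s-1}(q-1)}{h}.
\]
These are the projective norm graphs of Alon, R\'onyai, and Szab\'o \cite{ARS}, combined with the quotient construction of F\"uredi \cite{F1}. The following lemma is not new, and we include the short proof for convenience. Part (a) follows \cite{ARS}, and the use of Gauss sums in part (b) follows \cite{szabo,AR}.

\begin{lemma}\label{norm lemma}
\begin{enumerate}[(a)]
\item Any $s$ distinct vertices of $G_{q,s,h}$ have at most $(s-1)!\,h^{s-1}$ common neighbors.
\item The adjacency matrix $A$ of $G_{q,s,h}$ satisfies $\sigma_2(A)\leq q^{(s-1)/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Koll\'ar, R\'onyai, and Szab\'o \cite{KRS} proved that for distinct $c_1,\dots,c_{s-1}\in\mathbb{F}_{q^{s-1}}$ and any $b_1,\dots,b_{s-1}\in\mathbb{F}_q$, the system $\Nm(y+c_i)=b_i$, $1\leq i<s$, has at most $(s-1)!$ solutions $y\in\mathbb{F}_{q^{s-1}}$.

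Let $(x,\xi)$ be a common neighbor of the distinct vertices $(a_i,\alpha_i)$, $1\leq i\leq s$. The $a_i$ are distinct, since $a_i=a_j$ would force $\alpha_i=\alpha_j$. Put $y=(a_s+x)^{-1}$ and $c_i=(a_i-a_s)^{-1}$ for $i<s$. Then $y+c_i=c_i(a_i+x)/(a_s+x)$, so $\Nm(y+c_i)$ lies in the coset $\Nm(c_i)\alpha_i\alpha_s^{-1}$ of $\Lambda$. This leaves $h^{s-1}$ possibilities for $(b_1,\dots,b_{s-1})$, each giving at most $(s-1)!$ values of $y$. The value of $y$ determines $(x,\xi)$.

(b) The functions $u(a,\alpha)=\psi(a)\chi(\alpha)$, where $\psi$ is an additive character of $\mathbb{F}_{q^{s-1}}$ and $\chi$ is a character of $\mathbb{F}_q^*/\Lambda$, form a basis of the complex functions on the vertex set. We have
\[
Au=g\overline{u},\quad\mbox{where}\quad g=\sum_{x\neq0}\psi(x)\chi(\Nm(x)\Lambda),
\]
and hence $A^2u=|g|^2u$. The norm is surjective, so $g$ is a Gauss sum whose multiplicative character is nontrivial whenever $\chi$ is. Thus $|g|\leq q^{(s-1)/2}$ unless both $\psi$ and $\chi$ are trivial \cite[Theorem 5.11]{lidl}.
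\end{proof}

\begin{proof}[Proof of Theorem \ref{main kst}]
Let $q$ be the least prime with $q\equiv1\pmod h$ and $q\geq(hn)^{1/s}+1$. The prime number theorem for arithmetic progressions gives $q\sim(hn)^{1/s}$, so $n\leq N=(1+o(1))n$. Note that $D/N\geq h/q$. For large $n$, Lemma \ref{norm lemma} and Theorem \ref{pseudorandom} give a regular $K_{s,t}$-free graph with $n$ vertices and degree at least
\begin{equation}\label{degree}
\frac{hn}{q}-O\left(n^{(s-1)/(2s)}\sqrt{\log n}\right)=(1-o(1))(hn)^{1-1/s}.
\end{equation}
This proves the first assertion.

Now let $h=1$. Baker, Harman, and Pintz \cite{baker} showed that $[x-x^{0.525},x]$ contains a prime for all large $x$. Hence $q\leq n^{1/s}+O(n^{0.525/s})$, and $n/q\geq n^{1-1/s}-O(n^{1-1.475/s})$. For $s\geq2$ we have $(s-1)/(2s)<1-1.475/s$, so this error absorbs the one in (\ref{degree}). Multiplying by $n/2$ gives the second assertion.
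\end{proof}

\section{The regular Tur\'an number of $C_6$ and $C_{10}$}\label{cycle section}

The host graphs for Theorem \ref{main cycles} are bipartite, so none of their regular subgraphs of positive degree has odd order. We get around this by identifying two vertices. Section \ref{general section} needs the same argument for hosts with unequal degrees and a small spectral gap, and we prove it in that generality. Removing vertices and edges at rates that depend on the degrees is also the basis of the iterative regularization in \cite{CJMM}.

\begin{theorem}\label{bipartite theorem}
Fix a $2$-connected bipartite graph $F$ and constants $K\geq1$, $\epsilon>0$ and $0<\eta<1/2$, and let $n$ be sufficiently large. Let $H$ be an $F$-free bipartite graph with at most $2n$ vertices and with $m$ edges. Suppose that its degrees lie in $[\delta,\Delta]$, where $\delta\geq n^\epsilon$ and $\Delta\leq K\delta$, and that
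\[
\sigma_2(M(H))\leq1-(\log n)^{-5}.
\]
Let $\nu$ be an integer such that $k=\lceil\nu/2\rceil$ satisfies $m/(3\Delta)\leq k\leq m/\Delta$. Then for every even $r$ with $0\leq r\leq(1-\eta)k\delta^2/m$, there is an $r$-regular $F$-free graph with exactly $\nu$ vertices.
\end{theorem}

\begin{proof}
Put $\rho=k\delta^2/m$, so that $\rho\geq\delta/(3K)$. By Petersen's $2$-factor theorem, it is enough to treat the case where $r$ is the largest even integer not exceeding $(1-\eta/2)\rho$.

Let $X$ and $Y$ be the parts of $H$, and write $M=M(H)$. Select each vertex $z$ independently with probability
\[
p_z=\frac{kd_z}{m}\in\left[\frac{1}{3K},1\right],
\]
and let $\xi_z$ be the indicator that $z$ is selected. The expected number of selected vertices in each part is exactly $k$. Give the edge $xy$ the weight $\delta^2/(d_xd_y)\leq1$. For every vertex $z$, the expected total weight of the edges from $z$ to selected vertices is
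\[
\sum_{z'\sim z}\frac{kd_{z'}}{m}\cdot\frac{\delta^2}{d_zd_{z'}}=\rho.
\]
By Lemma \ref{bernstein} with $R=1$, $V=\rho$ and $N=2n$, with probability $1-O(n^{-7})$ all these totals are within $6\sqrt{\rho\log(2n)}$ of $\rho$.

We next show that the spectral gap survives. Let $T_X$ and $T_Y$ be the diagonal matrices with entries $\xi_z/\sqrt{p_z}$, for $z\in X$ and $z\in Y$ respectively. Put $M_1=MT_Y$ and $M_2=T_XM_1$. Write $c_y$ for the columns of $M$ and $b_x$ for the columns of $M_1^T$. Then $\|c_y\|^2\leq1/\delta$ and $\|b_x\|^2\leq3K/\delta$, and
\begin{align*}
M_1M_1^T-MM^T&=\sum_{y\in Y}(\xi_y/p_y-1)c_yc_y^T,\\
M_2^TM_2-M_1^TM_1&=\sum_{x\in X}(\xi_x/p_x-1)b_xb_x^T.
\end{align*}
Both $|\xi_z/p_z-1|$ and $\mathbb{E}(\xi_z/p_z-1)^2$ are at most $3K$. So every term in either sum has norm at most $R:=9K^2/\delta$. In the positive semidefinite order, the expected squares of the terms of the first sum add up to at most $RMM^T$. Conditionally on the choices in $Y$, those of the second sum add up to at most $RM_1^TM_1$.

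Let $\zeta=6\sqrt{2R\log(2n)}=O(n^{-\epsilon/3})$. By Lemma \ref{bernstein} with $V=2R$, the first sum has norm at most $\zeta$ with probability $1-O(n^{-8})$. When this happens $\|M_1\|^2\leq2$, and the lemma gives the same conclusion for the second sum. Hence, with probability $1-O(n^{-8})$,
\[
\sigma_2(M_2)^2\leq\sigma_2(M)^2+2\zeta\leq1-\frac12(\log n)^{-5}.
\]
It follows that $\sigma_2(M_2)\leq1-\gamma$, where $\gamma=\frac14(\log n)^{-5}$.

By Lemma \ref{mode}, exactly $k$ vertices are selected in each part with probability at least $(2n+1)^{-2}$. We may therefore fix an outcome in which all of these events occur. Let $X'$ and $Y'$ be the selected sets, and let $W$ be the $X'\times Y'$ matrix of edge weights. For an edge $xy$ between selected vertices,
\[
\rho\,(M_2)_{xy}=\frac{\rho}{\sqrt{d_xd_yp_xp_y}}=\frac{\delta^2}{d_xd_y}=W_{xy}.
\]
So $W$ is a submatrix of $\rho M_2$, and $\sigma_2(W)\leq(1-\gamma)\rho$. Put $\tau=6\sqrt{\rho\log(2n)}+1$. The line sums of $W$ are within $\tau-1$ of $\rho$. Since $\tau/\gamma=o(\rho)$, we have $\rho/2\leq r\leq\rho-8\tau/\gamma$. If $\nu=2k$, Lemma \ref{factor lemma} gives an $r$-regular subgraph of $H$ on $X'\cup Y'$, and we are done.

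Suppose that $\nu=2k-1$. Pick $u\in X'$ and $v\in Y'$. The entries of $W$ are at most $1$, so $u$ has at least $\rho-\tau$ neighbors in $Y'\setminus\{v\}$. Let $N_u$ consist of $r/2$ of them. Similarly, let $N_v$ consist of $r/2$ neighbors of $v$ in $X'\setminus\{u\}$. Delete row $u$ and column $v$ from $W$. This changes each remaining line sum by at most $1$ and does not increase $\sigma_2$. By Lemma \ref{factor lemma}, $H$ has a subgraph on $(X'\cup Y')\setminus\{u,v\}$ in which the vertices of $N_u\cup N_v$ have degree $r-1$ and all others have degree $r$. Add a new vertex $w$ adjacent to $N_u\cup N_v$. The result is $r$-regular and has $\nu$ vertices.

Any copy of $F$ in this graph must contain $w$. The graph $F-w$ is connected, so its bipartition is unique. The two color classes of $F$, with $w$ removed, therefore lie on opposite sides of $H$. The neighbors of $w$ in $F$ belong to a single color class, so they all lie in $N_u$ or all lie in $N_v$. Replacing $w$ by $u$ or by $v$ gives a copy of $F$ in $H$, a contradiction.
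\end{proof}

\begin{proof}[Proof of Theorem \ref{main cycles}]
For $\ell\in\{3,5\}$ and every prime $q$, there is a generalized $(\ell+1)$-gon of order $(q,q)$. Its incidence graph $H$ is bipartite and $(q+1)$-regular, has girth $2\ell+2$, and has $P=1+q+\dots+q^\ell$ vertices in each part. Apart from the simple eigenvalues $\pm(q+1)$, its eigenvalues have absolute value at most $2\sqrt q$ (see \cite[Section 6.5]{BCN}).

Take $q$ to be the least prime with $q^\ell\geq n/2$. Then $\lceil n/2\rceil\leq P=(1+o(1))n/2$, and $\sigma_2(M(H))\leq2\sqrt q/(q+1)=o(1)$. Apply Theorem \ref{bipartite theorem} with $F=C_{2\ell}$, $\nu=n$, $\delta=\Delta=q+1$ and $m=P(q+1)$. Since $\eta$ is arbitrary, we get a regular $C_{2\ell}$-free graph on $n$ vertices of degree at least
\[
(1-o(1))\frac{\lceil n/2\rceil(q+1)}{P}=(1-o(1))\left(\frac n2\right)^{1/\ell}.
\]
\end{proof}

\section{The regular Tur\'an number of a $2$-connected bipartite graph}\label{general section}

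We turn to Theorems \ref{main diameter} and \ref{main general}. Throughout this section, $F$ is a fixed $2$-connected bipartite graph. Since $F$ contains a cycle, the standard deletion argument gives a constant $\epsilon_F>0$ with $\ex(n,F)\geq n^{1+\epsilon_F}$ for all large $n$.

The first step is to remove the spectral hypothesis from Theorem \ref{bipartite theorem}. We find an expander by maximizing a weighted density, in the manner of Koml\'os and Szemer\'edi \cite{KS}.

\begin{theorem}\label{transfer}
Fix $K\geq1$ and $\epsilon>0$. Let $G$ be an $F$-free bipartite graph with at most $2n$ vertices, average degree at least $d\geq n^\epsilon$, and maximum degree at most $\Delta\leq Kd$. Then
\[
\rex(n,F)\geq(1-o(1))\frac{nd^2}{16\Delta}.
\]
\end{theorem}

\begin{proof}
Let $\theta=(\log n)^{-2}$, and choose a subgraph $H$ of $G$ maximizing $e(H)/|V(H)|^{1+\theta}$. Write $m=e(H)$ and $v=|V(H)|$. Comparing $H$ with $G$ gives
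\[
\frac mv\geq\delta:=\frac d2(2n)^{-\theta}=(1-o(1))\frac d2.
\]
Let $U\subset V(H)$ have $xv$ vertices, where $0<x\leq1/2$. By maximality, $U$ spans at most $x^{1+\theta}m$ edges of $H$, and its complement spans at most $(1-x)m$. The number of edges leaving $U$ is therefore at least
\[
x(1-x^\theta)m\geq x(1-2^{-\theta})m\geq\frac{\theta\delta}{2}|U|.
\]
A single vertex spans no edge, so the same count shows that $H$ has minimum degree at least $m/v\geq\delta$. For large $n$ we have $\Delta\leq3K\delta$, and Lemma \ref{cheeger} gives
\[
\sigma_2(M(H))\leq1-\frac{\theta^2}{72K^2}\leq1-(\log n)^{-5}.
\]
Thus Theorem \ref{bipartite theorem} applies to $H$, with $3K$ and $\epsilon/2$ in place of $K$ and $\epsilon$.

Let $\mu=\lfloor m/\Delta\rfloor$. We have $\mu\leq n$ because $v\leq2n$, and $\mu\to\infty$ because $m\geq\delta^2$. If $\mu\leq\nu<2\mu$, then $k=\lceil\nu/2\rceil$ lies in $[\mu/2,\mu]\subseteq[m/(3\Delta),m/\Delta]$, and
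\[
\frac{k\delta^2}{m}\geq(1-o(1))\frac{\delta^2}{2\Delta}=(1-o(1))\frac{d^2}{8\Delta}.
\]
Hence there is a single even $r\geq(1-o(1))d^2/(8\Delta)$ such that $r$-regular $F$-free graphs exist for every order in $[\mu,2\mu)$. Since $n\geq\mu$, we can write $n$ as a sum of integers from this interval. The corresponding disjoint union is $F$-free because $F$ is connected, and it has $rn/2$ edges.
\end{proof}

It remains to control the maximum degree of an extremal graph. When $F$ has small diameter, the familiar operation of splitting vertices does this.

\medskip

\begin{proof}[Proof of Theorem \ref{main diameter}]
Suppose that $F$ has diameter at most $3$. Every graph has a bipartite subgraph with at least half of its edges, so there is an $F$-free bipartite graph $G_0$ on $n$ vertices with average degree $d_0\geq\ex(n,F)/n$. Put $\Delta=\lceil d_0\rceil$. Replace each vertex $z$ by $\lceil d_z/\Delta\rceil$ copies, and distribute the edges at $z$ among the copies so that each receives at most $\Delta$. The new graph $G$ is bipartite, has the same number of edges as $G_0$, and has at most $n+nd_0/\Delta\leq2n$ vertices. Its average degree is at least $d_0/2$.

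The natural map from $G$ to $G_0$ is a homomorphism and is injective on edges. So a path between two copies of one vertex maps to a closed trail of the same length, and this length is at least $4$. The map is therefore injective on the vertices of any copy of $F$, and it follows that $G$ is $F$-free. Theorem \ref{transfer} with $d=d_0/2$ gives
\[
\rex(n,F)\geq(1-o(1))\frac{nd_0}{64}\geq(1-o(1))\frac{\ex(n,F)}{64}.
\]

Now let $F=C_8$. K\"uhn and Osthus \cite{KO} proved that a bipartite $C_{2\ell}$-free graph has a $C_4$-free subgraph containing at least a $1/(\ell-1)$ fraction of its edges. We may thus choose $G_0$ to be $C_4$-free as well, with $d_0\geq\ex(n,C_8)/(3n)$. Then $G_0$ has no closed trail of length less than $6$, while $C_8$ has diameter $4$. The same argument gives $Q(C_8)\leq192$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main general}]
(a) Every graph with $n$ vertices and average degree $d_0$ has a subgraph whose average degree is at least $d_0/(100\log_2n)$ and whose maximum degree is at most four times its minimum degree. This is a result of Alon et al.\ and of Buci\'c et al., stated as Lemma 1.9 in \cite{CJMM}. Apply it to a bipartite $F$-free graph with $d_0\geq\ex(n,F)/n$, and let $d$ be the average degree of the subgraph obtained. For large $n$, Theorem \ref{transfer} with $\Delta=4d$ gives
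\[
\rex(n,F)\geq(1-o(1))\frac{\ex(n,F)}{6400\log_2n}\geq\frac{\ex(n,F)}{10^4\log n}.
\]

(b) and (c). Fix $C\geq1$ and $\alpha>1$, and call $n$ {\em good} if
\[
\ex(j,F)\leq C(j/n)^\alpha\,\ex(n,F)\quad\mbox{for all }1\leq j\leq n.
\]
Under the hypothesis of (b) we must have $\alpha>1$, and all large $n$ are good for a suitable $C$. For (c), take $C=1$ and $\alpha=1+\epsilon_F/2$. Then $\ex(n,F)/n^\alpha\to\infty$, so this ratio exceeds all its earlier values for infinitely many $n$, and each such $n$ is good. It is therefore enough to prove $\rex(n,F)=\Omega(\ex(n,F))$ for large good $n$.

We discard the vertices of high degree, as in the regularization argument of Erd\H{o}s and Simonovits \cite{ES}. Fix an integer $K\geq3$ with $CK(3/K)^\alpha\leq1/2$. Let $G_0$ be an $F$-free graph with $n$ vertices and $\ex(n,F)$ edges, and let $d_0$ be its average degree. The set $T$ of vertices of degree greater than $Kd_0$ has size at most $n/K$. Partition the vertices into sets $V_1,\dots,V_K$ of size at most $\lceil n/K\rceil$. Each edge meeting $T$ lies inside one of the sets $T\cup V_i$, and these have size at most $3n/K$. Since $n$ is good, the number of such edges is at most
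\[
CK(3/K)^\alpha\,\ex(n,F)\leq\frac12\ex(n,F).
\]
Delete them, and pass to a spanning bipartite subgraph with at least half of the remaining edges. This graph has average degree at least $d_0/4$ and maximum degree at most $Kd_0$. Theorem \ref{transfer} now gives
\[
\rex(n,F)\geq(1-o(1))\frac{nd_0}{256K}=(1-o(1))\frac{\ex(n,F)}{128K}.
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR}
N.\ Alon, V.\ R\"odl,
Sharp bounds for some multicolor Ramsey numbers,
{\em Combinatorica} {\bf 25} (2005), 125--141.

\bibitem{ARS}
N.\ Alon, L.\ R\'onyai, T.\ Szab\'o,
Norm-graphs: variations and applications,
{\em J.\ Combin.\ Theory Ser.\ B} {\bf 76} (1999), 280--290.

\bibitem{baker}
R.\ C.\ Baker, G.\ Harman, J.\ Pintz,
The difference between consecutive primes, II,
{\em Proc.\ London Math.\ Soc.} (3) {\bf 83} (2001), 532--562.

\bibitem{BCN}
A.\ E.\ Brouwer, A.\ M.\ Cohen, A.\ Neumaier,
{\em Distance-Regular Graphs}, Springer, 1989.

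\bibitem{CJK}
S.\ Cambie, R.\ de Joannis de Verclos, R.\ J.\ Kang,
Regular Tur\'an numbers and some Gan--Loh--Sudakov-type problems,
arXiv:1911.08452.

\bibitem{CT}
Y.\ Caro, Zs.\ Tuza,
Regular Tur\'an numbers,
{\em Australas.\ J.\ Combin.} {\bf 78} (2020), 133--144.

\bibitem{CJMM}
D.\ Chakraborti, O.\ Janzer, A.\ Methuku, R.\ Montgomery,
Regular subgraphs at every density,
arXiv:2411.11785.

\bibitem{chung}
F.\ R.\ K.\ Chung,
{\em Spectral Graph Theory}, American Mathematical Society, 1997.

\bibitem{rational}
D.\ Conlon, O.\ Janzer, T.\ Jiang, J.\ Kim, J.\ Lee, H.\ Liu, S.\ Longbrake, L.\ Yepremyan,
A proof of the rational exponents conjecture,
arXiv:2610.18713.

\bibitem{darroch}
J.\ N.\ Darroch,
On the distribution of the number of successes in independent trials,
{\em Ann.\ Math.\ Statist.} {\bf 35} (1964), 1317--1321.

\bibitem{ES}
P.\ Erd\H{o}s, M.\ Simonovits,
Some extremal problems in graph theory,
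in: {\em Combinatorial Theory and its Applications I}, North-Holland, 1970, 377--390.

\bibitem{FJ}
A.\ Ferber, V.\ Jain,
1-factorizations of pseudorandom graphs,
{\em Random Structures Algorithms} {\bf 57} (2020), 259--278.

\bibitem{F1}
Z.\ F\"uredi,
New asymptotics for bipartite Tur\'an numbers,
{\em J.\ Combin.\ Theory Ser.\ A} {\bf 75} (1996), 141--144.

\bibitem{F2}
Z.\ F\"uredi,
An upper bound on Zarankiewicz' problem,
{\em Combin.\ Probab.\ Comput.} {\bf 5} (1996), 29--33.

\bibitem{FNV}
Z.\ F\"uredi, A.\ Naor, J.\ Verstra\"ete,
On the Tur\'an number for the hexagon,
{\em Adv.\ Math.} {\bf 203} (2006), 476--496.

\bibitem{worm}
D.\ Gerbner, B.\ Patk\'os, Zs.\ Tuza, M.\ Vizer,
Singular Tur\'an numbers and WORM-colorings,
arXiv:1909.04980.

\bibitem{KRS}
J.\ Koll\'ar, L.\ R\'onyai, T.\ Szab\'o,
Norm-graphs and bipartite Tur\'an numbers,
{\em Combinatorica} {\bf 16} (1996), 399--406.

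\bibitem{KS}
J.\ Koml\'os, E.\ Szemer\'edi,
Topological cliques in graphs II,
{\em Combin.\ Probab.\ Comput.} {\bf 5} (1996), 79--90.

\bibitem{KST}
T.\ K\H{o}v\'ari, V.\ T.\ S\'os, P.\ Tur\'an,
On a problem of K.\ Zarankiewicz,
{\em Colloq.\ Math.} {\bf 3} (1954), 50--57.

\bibitem{KO}
D.\ K\"uhn, D.\ Osthus,
Four-cycles in graphs without a given even cycle,
{\em J.\ Graph Theory} {\bf 48} (2005), 147--156.

\bibitem{lidl}
R.\ Lidl, H.\ Niederreiter,
{\em Finite Fields}, second edition, Cambridge University Press, 1997.

\bibitem{NWX}
B.\ Ning, J.\ Wang, Y.\ Xue,
On the chromatic profile for tripartite graphs and beyond,
arXiv:2604.09394.

\bibitem{P}
O.\ Pikhurko,
A note on the Tur\'an function of even cycles,
{\em Proc.\ Amer.\ Math.\ Soc.} {\bf 140} (2012), 3687--3692.

\bibitem{szabo}
T.\ Szab\'o,
On the spectrum of projective norm-graphs,
{\em Inform.\ Process.\ Lett.} {\bf 86} (2003), 71--74.

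\bibitem{TT}
M.\ Tait, C.\ Timmons,
Regular Tur\'an numbers of complete bipartite graphs,
{\em Discrete Math.} {\bf 344} (2021), 112531; arXiv:2005.02907.

\bibitem{tropp}
J.\ A.\ Tropp,
User-friendly tail bounds for sums of random matrices,
{\em Found.\ Comput.\ Math.} {\bf 12} (2012), 389--434.

\end{thebibliography}
\end{document}
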